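# Shearer's bound for maximum bisections, and where it fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every graph with sparse neighbourhoods and maximum degree at most $(1-\varepsilon)n$ has a bisection of size $m/2+\Omega(\sum_v\sqrt{d_v})$. This gives Shearer's bound for bisections of $C_{2k}$-free, $K_{2,t}$-free and $K_{3,t}$-free graphs under the optimal minimum degree condition, and solves a problem of Hou, Lin and Zeng. We also prove a sharp bisection version of Alon's $m^{4/5}$ theorem. In contrast, for every $s\ge5$ and large $t$, Shearer's bound fails by a polynomial factor for bisections of $K_{s,t}$-free graphs of arbitrarily large minimum degree.

## 1. Introduction

Let $G$ have $n$ vertices, $m$ edges, degrees $d_v$ and maximum degree $\Delta$. A *bisection* is a bipartition of the vertex set into parts whose sizes differ by at most one. Its size is the number of edges between the parts. Write $\operatorname{sb}(G)$ for the maximum size of a bisection minus $m/2$.

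### Previous results

Shearer [12] showed that triangle-free graphs have cuts of size $m/2+\Omega(\sum_v\sqrt{d_v})$. Lin and Zeng [11] proved the bisection analogue
$$\operatorname{sb}(G)=\Omega\Big(\sum_v\sqrt{d_v}\Big) \tag{1}$$
for $\{C_4,C_6\}$-free graphs with a perfect matching. Hou, Wu and Zhong [8] proved (1) for connected $\{C_4,C_6\}$-free graphs of minimum degree at least 2.

The strongest later results we know are two theorems of Hou, Lin and Zeng [7]. First, $C_{2k}$-free graphs of minimum degree at least $k$ satisfy $\operatorname{sb}(G)=\Omega(m^{(2k+1)/(2k+2)})$. Second, if every neighbourhood $N(v)$ spans $O(d_v^{3/2})$ edges, then
$$\operatorname{sb}(G)\ge c\sum_v\sqrt{d_v}-2m\sqrt{\Delta/n}. \tag{2}$$
A single vertex of large degree can make (2) trivial. Even for $d$-regular graphs, it is useful only when $d=O(\sqrt n)$.

Hou, Lin and Zeng ask whether (1) holds for $C_{2k}$-free graphs of large minimum degree, especially for $C_4$-free graphs. They also ask for a refinement of (2) and for an extension to forbidden complete bipartite graphs.

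### New results

Our first theorem removes the error term from (2).

**Theorem 1.** Let $K\ge1$, $\varepsilon>0$ and $0<\tau\le1/2$. There is $c>0$ such that every graph with $\Delta\le(1-\varepsilon)n$ and $e(N(v))\le Kd_v^{2-\tau}$ for all $v$ satisfies
$$\operatorname{sb}(G)\ge c\sum_v d_v^{\tau}.$$

The case $\tau=1/2$ gives (1). It also implies (2), which is trivial when $\Delta>n/2$. Some hypothesis on $\Delta$ is needed, since $\operatorname{sb}(K_{d,n-d})\le d(d+1)/2$.

For a bipartite graph $H$ with at least one edge, let $s(H)$ be the smallest size of a colour class in a proper 2-colouring of $H$.

**Theorem 2.** Let $H$ be such a graph. Suppose $\operatorname{ex}(n,H-x)=O(n^{2-\tau})$ for some vertex $x$ and some $0<\tau\le1/2$. Then every $H$-free graph of minimum degree at least $s(H)$ satisfies $\operatorname{sb}(G)=\Omega_{H,\tau}(\sum_v d_v^\tau)$. In particular, $\operatorname{sb}(G)$ is at least a constant times each of the following bounds.

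| $H$ | minimum degree | bound in degrees | bound in $m$ |
|---|---|---|---|
| $C_{2k}$, $k\ge2$ | $k$ | $\sum\sqrt{d_v}$ | $m^{(2k+1)/(2k+2)}$ (known [7]) |
| $K_{2,t}$, $t\ge2$ | $2$ | $\sum\sqrt{d_v}$ | $m^{5/6}$ |
| $K_{3,t}$, $t\ge3$ | $3$ | $\sum\sqrt{d_v}$ | $m^{4/5}$ |
| $K_{s,t}$, $t\ge s\ge4$ | $s$ | $\sum d_v^{1/(s-1)}$ | $m^{(s+1)/(2s-1)}$ |

Thus the theorem of [8] needs neither $C_6$-freeness nor connectivity. For $s=s(H)\ge2$, the graph $K_{s-1,n-s+1}$ shows that the minimum degree condition is optimal. The bounds for $K_{2,t}$ and $K_{3,t}$ are tight even for unrestricted cuts [3].

The next result extends Alon's theorem on triangle-free graphs [2] to bisections. It applies to every odd cycle.

**Theorem 3.** Let $0<\varepsilon<1$, and let $H$ have a vertex $x$ with $\operatorname{ex}(n,H-x)=O(n^{3/2})$. Every $H$-free graph with $\Delta\le(1-\varepsilon)n$ satisfies $\operatorname{sb}(G)=\Omega_{H,\varepsilon}(m^{4/5})$. This is tight whenever $H$ is not bipartite.

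For odd $r\ge5$, the Max-Cut exponent of $C_r$-free graphs is $(r+1)/(r+2)>4/5$ by [6]. So cuts and bisections have different exponents here.

Theorem 2 might suggest that (1) holds for every forbidden bipartite graph once the minimum degree is large. This is false.

**Theorem 4.** Let $s\ge5$ and $\gamma>\frac13+\frac{2}{3s}$. There is $t$ such that, for arbitrarily large $d$, some $K_{s,t}$-free graph of minimum degree at least $d$ satisfies $\operatorname{sb}(G)\le nd^{\gamma}$.

The threshold for $\gamma$ is at most $7/15<1/2$. So (1) holds for all $t$ when $s\le3$, and fails for large $t$ when $s\ge5$. We do not settle the case $s=4$.

## 2. Three lemmas

Let $A$ be the adjacency matrix of $G$. Call $x\in[-1,1]^V$ *feasible* if $\sum_vx_v=0$, and put
$$\beta(G)=\max\{-x^TAx: x\text{ feasible}\}.$$
Extending vectors by zero shows that $\beta(G)\ge\beta(G[U])$ for every $U\subseteq V$. A sign vector $x$ defines a cut of size $m/2-x^TAx/4$.

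The first lemma is pipage rounding [1].

**Lemma 5.** $\operatorname{sb}(G)\ge\beta(G)/4$.

*Proof.* Take a maximiser $x$ with as few coordinates in $(-1,1)$ as possible. Suppose there are two, $u$ and $v$. Along $x+t(e_u-e_v)$ the objective has quadratic coefficient $2A_{uv}\ge0$. So one endpoint of the feasible interval is also a maximiser, a contradiction.

Hence at most one coordinate lies in $(-1,1)$. It is an integer because $\sum x_v=0$, so it equals $0$. The objective is affine in this coordinate, so we can change it to $1$ or $-1$ without loss. The result is a bisection. ∎

The second lemma is a weighted and balanced variant of an argument of Janzer, Tomon and Yip [9].

**Lemma 6.** Let $\Lambda$ be diagonal with entries $\lambda_v\ge0$. There is $U\subseteq V$ such that $\sum_{v\notin U}\lambda_v\le\beta(G)$, and $y^T(A+\Lambda)y\ge0$ for every $y$ supported on $U$ with $\sum y_v=0$.

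*Proof.* Let $x$ minimise $x^T(A+\Lambda)x$ among feasible vectors, and let $U=\{v:|x_v|<1\}$. The minimum is at most $0$, so
$$\sum_{v\notin U}\lambda_v\le x^T\Lambda x\le-x^TAx\le\beta(G).$$
For $y$ as in the statement, both $x+ty$ and $x-ty$ are feasible for small $t$. Averaging their objective values gives $y^T(A+\Lambda)y\ge0$. ∎

The third lemma is a linear bound in the spirit of Lee, Loh and Sudakov [10].

**Lemma 7.** If $0<\varepsilon\le1/2$, $\Delta\le(1-\varepsilon)n$ and at most $n/2$ vertices are isolated, then $\beta(G)\ge\varepsilon n/16$.

*Proof.* Let $M$ be a maximal matching. Summing the vectors $e_u-e_v$, $uv\in M$, with independent random signs gives $\beta(G)\ge2|M|$. We may therefore assume that the independent set $I=V\setminus V(M)$ has size at least $(1-\varepsilon/2)n$. It then contains at least $n/4$ non-isolated vertices.

Assign each of these vertices to one of its neighbours, and let $L_v$ be the set assigned to $v$. For $L_v\ne\emptyset$ put
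$$y_v=e_v-\mathbf 1_{L_v}+\frac{|L_v|-1}{|I|}\mathbf 1_I.$$
This vector has sum zero, and $-y_v^TAy_v\ge2|L_v|(1-\Delta/|I|)\ge\varepsilon|L_v|$. Every vector $\frac12\sum_v\pm y_v$ is feasible. Random signs give $\beta(G)\ge\frac\varepsilon4\sum_v|L_v|\ge\varepsilon n/16$. ∎

## 3. Proof of Theorem 1

We prove the lower bound for $\beta(G)$, which suffices by Lemma 5.

We may assume that $G$ has an edge and that $\varepsilon\le1/2$. If more than half the vertices are isolated, delete isolated vertices until exactly half are. This preserves the hypotheses and does not increase $\beta$. Put
$$f_v=d_v^\tau,\qquad S=\sum_vf_v,\qquad \sigma=S/n,\qquad D=\sigma^{1/\tau}.$$
Let $\eta\le\varepsilon/16$ be a sufficiently small positive constant. Implied constants in this section depend on $K,\varepsilon,\tau$, but not on $\eta$.

Suppose for a contradiction that $\beta(G)<\eta^2S$. Lemma 7 gives $\beta(G)\ge\eta n$, so
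$$n^\tau\ge\sigma\ge1/\eta. \tag{3}$$

### Step 1. An energy inequality

For non-isolated $u$ let $w_u=d_u^{\tau-1}$. These weights come from the semidefinite approach to Max-Cut [4, 5, 6]. Put $c_v=\sum_{u\in N(v)}w_u$, so that $\sum_vc_v=S$. Define
$$\lambda_v=\eta(f_v+c_v+\sigma),\qquad B=A+\Lambda.$$
Then $\sum_v\lambda_v=3\eta S$, and $\lambda_v\ge1$ by (3). The set $U$ given by Lemma 6 satisfies
$$\sum_{v\notin U}(f_v+c_v)\le\eta S,\qquad |V\setminus U|\le\eta n. \tag{4}$$

A *measure* will mean a probability vector supported on $U$. Its *energy* is $E(\mu)=\mu^TB\mu\ge0$. Fix a measure $\pi$ of minimum energy. We claim that all measures $\alpha,\mu$ satisfy
$$-2\sqrt{E(\alpha)E(\mu)}\ \le\ \alpha^TB(\mu-\pi)\ \le\ 2\sqrt{E(\alpha)E(\mu)}+\tfrac12E(\mu). \tag{5}$$

Since $B$ has nonnegative entries, $(\mu-\pi)^TB(\mu-\pi)\le E(\mu)+E(\pi)\le2E(\mu)$, and likewise for $\alpha$. The form $B$ is positive semidefinite on sum-zero vectors supported on $U$, so Cauchy–Schwarz gives
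$$|(\alpha-\pi)^TB(\mu-\pi)|\le2\sqrt{E(\alpha)E(\mu)}.$$
Minimality of $\pi$ along the segment towards $\mu$ gives $\pi^TB(\mu-\pi)\ge0$. Also
$$2\pi^TB(\mu-\pi)=E(\mu)-E(\pi)-(\mu-\pi)^TB(\mu-\pi)\le E(\mu).$$
Together these prove (5).

### Step 2. Many neighbourhoods carry a measure of low energy

For $v\in U$ let $z_v=\sum_{u\in N(v)\cap U}w_ue_u$, and let $a_v\le c_v$ be its coordinate sum. By (4), $\sum_{v\in U}a_v\ge(1-\eta)S$. Using $2w_uw_{u'}\le w_u^2+w_{u'}^2$ and $w_u^2d_u\le1$, we get
$$\sum_{v\in U}z_v^TBz_v\le\sum_{u:\,d_u>0}w_u^2\big(2e(N(u))+\lambda_ud_u\big)\le2KS+3\eta S\le3KS.$$

Let $Z$ be the set of $v\in U$ such that
$$24a_v\ge f_v+c_v+\sigma+z_v^TBz_v/K.$$
The right-hand sides sum to at most $6S$ over $U$. Hence $\sum_{v\in U\setminus Z}a_v\le S/4$, and
$$\frac S2\le\sum_{v\in Z}a_v\le\sum_{u:\,d_u>0}w_u|N(u)\cap Z|\le\sum_u|N(u)\cap Z|^\tau\le n|Z|^\tau.$$
Therefore
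$$|Z|\ge2^{-1/\tau}D. \tag{6}$$

For $v\in Z$, the measure $\mu_v=z_v/a_v$ has energy at most $24K/a_v$, while $\lambda_v\le24\eta a_v$. Hence
$$E(\mu_v)\le\lambda_vE(\mu_v)=O(\eta).$$
We have $E(e_v)=\lambda_v$ and $e_v^TB\mu_v=1$. The upper bound in (5), with $\alpha=e_v$ and $\mu=\mu_v$, therefore gives $e_v^TB\pi\ge1-O(\sqrt\eta)$. Writing $\zeta$ for the uniform measure on $Z$, we obtain
$$\zeta^TB\pi\ge1-O(\sqrt\eta). \tag{7}$$

### Step 3. Comparison with a nearly uniform measure

Let $L=\{u\in U:f_u\le8\sigma/\varepsilon\}$, and let $\nu$ be uniform on $L$. By Markov's inequality and (4), $|L|\ge(1-\varepsilon/4)n$. Thus
$$\zeta^TA\nu\le\Delta/|L|\le1-\varepsilon/2. \tag{8}$$

Vertices of $L$ have degree $O(D)$, and $\sigma\le D$. Together with (6), this gives
$$E(\nu)\le\frac{O(D)}{|L|}+\frac{3\eta S}{|L|^2}=O(D/n),\qquad \zeta^T\Lambda\zeta\le\frac{3\eta S}{|Z|^2}=O(\eta n/D). \tag{9}$$
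Both $\pi^T\Lambda\pi$ and $\nu^T\Lambda\nu$ are at most $E(\nu)$. So Cauchy–Schwarz for $\Lambda$ yields
$$\zeta^T\Lambda\pi=O(\sqrt\eta),\qquad \zeta^T\Lambda\nu=O(\sqrt\eta). \tag{10}$$

By (7) and (10), $\zeta^TA\pi\ge1-O(\sqrt\eta)$. Hence some vertex $u$ is adjacent to all but $O(\sqrt\eta)|Z|$ vertices of $Z$. By the neighbourhood hypothesis and (3),
$$e(Z\cap N(u))\le\min\{|Z|^2,Kn^{2-\tau}\}\le|Z|\sqrt{Kn^{2-\tau}}\le\sqrt{K\eta}\,|Z|n.$$
It follows that $e(Z)=O(\sqrt\eta\,|Z|n)$. By (6) and (9), $E(\zeta)=O(\sqrt\eta\,n/D)$, and so $E(\zeta)E(\nu)=O(\sqrt\eta)$.

The lower bound in (5), together with (8) and (10), now gives
$$\zeta^TB\pi\le\zeta^TB\nu+2\sqrt{E(\zeta)E(\nu)}\le1-\varepsilon/2+O(\eta^{1/4}).$$
For small $\eta$ this contradicts (7). Hence $\beta(G)\ge\eta^2S$. ∎

## 4. Forbidden subgraphs

If $G$ is $H$-free, then every neighbourhood is $(H-x)$-free. If $G$ is $k$-degenerate, orienting its edges with all outdegrees at most $k$ gives
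$$\sum_vd_v^\tau\ge mk^{\tau-1}. \tag{11}$$

**Proof of Theorem 2.** Put $s=s(H)$. Every graph with an edge has $\beta\ge2$, so we may assume that $n$ is large.

As in [7], delete the set $W$ of vertices of degree greater than $(1-\frac1{2s})n$. Any $s$ such vertices would have at least $n/2$ common neighbours, giving a copy of $H$. So $|W|\le s-1$.

In $G'=G-W$, each vertex $v$ has degree at least $d_v-s+1\ge d_v/s$. Moreover $\Delta(G')\le(1-\frac1{4s})|V(G')|$. Section 3 applies to the $H$-free graph $G'$ and gives
$$\beta(G)\ge\beta(G')=\Omega\Big(\sum_{v\notin W}d_v^\tau\Big).$$
The omitted terms sum to at most $s\sqrt n$, whereas the full sum is at least $n$. Lemma 5 finishes the proof of the main assertion.

For the table, $C_{2k}-x$ is a path, and $\operatorname{ex}(n,K_{s-1,t})=O(n^{2-1/(s-1)})$. This gives the bounds in degrees. If $\operatorname{ex}(n,H)=O(n^{1+\rho})$, then $G$ is $O(m^{\rho/(1+\rho)})$-degenerate, because a subgraph of minimum degree $j$ has at most $2m/j$ vertices. Now apply (11), with $\rho=1/k$ for $C_{2k}$ (Bondy–Simonovits) and $\rho=1-1/s$ for $K_{s,t}$ (Kővári–Sós–Turán). ∎

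**Proof of the lower bound in Theorem 3.** Choose $K\ge1$ so that every subset $X$ of a neighbourhood spans at most $K|X|^{3/2}$ edges. Put $q=\lceil(4Km)^{2/5}\rceil$. Following [2], we split according to degeneracy. If $G$ is $2q$-degenerate, use Theorem 1 and (11).

Otherwise $G$ has an induced subgraph $F$ of minimum degree at least $2q$, and $|V(F)|\le m/q$. Take a maximal family of disjoint $q$-subsets $X_1,\dots,X_r$ of $V(F)$, each contained in a neighbourhood. Let $Y$ be their union.

By maximality, every vertex of $F$ has fewer than $q$ neighbours in $V(F)\setminus Y$, and so more than $q$ in $Y$. Thus $2\le r\le m/q^2$ and $e(Y)\ge rq^2/2$. Moreover,
$$e_0:=\sum_ie(X_i)\le rKq^{3/2}\le Km/\sqrt q\le q^2/4.$$

Uniformly at random, give the value $1$ to $\lfloor r/2\rfloor$ of the sets, the value $-1$ to another $\lfloor r/2\rfloor$ of them, and $0$ to all other vertices. The resulting vector is feasible. The value of a set has second moment $\theta=2\lfloor r/2\rfloor/r\ge2/3$. The values of two distinct sets have expected product $-\theta/(r-1)$. Hence
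$$\beta(G)\ge2\theta\Big(\frac{e(Y)-e_0}{r-1}-e_0\Big)=\frac{2\theta}{r-1}\big(e(Y)-re_0\big)\ge\frac{q^2}3.$$
Lemma 5 completes the proof. ∎

## 5. Constructions

Both constructions use the following setting. Let $X$ be an abelian group of order $N$, with subgroups $H_1,\dots,H_r$ of equal order $D$. A *hub of type $i$* is a new vertex representing a coset of $H_i$, joined to all elements of that coset. There are $h=rN/D$ hubs, and no two are adjacent.

Let $R$ be the incidence matrix between $X$ and the hubs. Let $\Pi_i$ be the orthogonal projection of $\mathbb R^X$ that averages over cosets of $H_i$. It fixes the characters that are trivial on $H_i$ and annihilates the others.

For $x\in\mathbb R^X$, write $x=\bar x\mathbf 1+x^\circ$ with $x^\circ\perp\mathbf 1$. If $y\in[-1,1]^h$ and $|\sum x+\sum y|\le1$, then
$$|x^TRy|\le r(h+1)+\Big(rN\sum_i\|\Pi_ix^\circ\|^2\Big)^{1/2}. \tag{12}$$
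Indeed, $|\bar x|\le(h+1)/N$ and $|\mathbf 1^TRy|\le rN$, which gives the first term. The second follows from Cauchy–Schwarz, since $RR^T=D\sum_i\Pi_i$ and $\|y\|^2\le h$.

### 5.1. Tightness in Theorem 3

Fix a prime $p\ge1/(1-\varepsilon)$. Let $X=\mathbb F_p^{3j}$, and take $r=p^{2j}$ distinct linear hyperplanes $H_i$. The incidence graph is bipartite, so it is $H$-free. It has maximum degree $N/p\le(1-\varepsilon)n$ and $m=rN=r^{5/2}$ edges.

A nontrivial character is trivial on at most one $H_i$. Hence $\sum_i\|\Pi_ix^\circ\|^2\le N$ for every sign vector $x$. By (12),
$$\operatorname{sb}(G)\le\tfrac12\big(r(pr+1)+N\sqrt r\big)=O_p(r^2)=O_p(m^{4/5}).\qquad∎$$

### 5.2. Proof of Theorem 4

We add edges inside $X$ that penalise every nearly balanced vector correlated with the hubs. We then pass to a sparse random subset of $X$ to destroy the copies of $K_{s,t}$.

We use the following form of Tropp's theorem on random principal submatrices [13]. Let $M$ be a real symmetric $N\times N$ matrix, $N\ge3$, and let $Y$ contain each index independently with probability $p$. For an absolute constant $C$,
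$$\mathbb E\|M[Y]\|\le C\Big(p\|M\|+\sqrt{p\log N}\,\max_j\|Me_j\|_2+\log N\,\max_{i,j}|M_{ij}|\Big), \tag{13}$$
where $\|\cdot\|$ is the operator norm.

**Parameters.** Fix a rational $a\in(s-1,s)$ with $(a+2)/(3a)<\gamma$. Note that $a>4$. Fix an integer $T$ that is sufficiently large in terms of $a$ and $s$. Let $\ell\to\infty$ through integers for which $k=a\ell$ is an even integer. Put
$$r=2^k,\qquad q=(r4^\ell)^{2/3},\qquad p=q4^{-k}.$$
Then
$$\sqrt q=r^{(a+2)/(3a)},\qquad p2^k=q/2^k=2^{-(a-4)\ell/3}. \tag{14}$$

Let $X$ be the additive group of $k\times k$ matrices over $\mathbb F_2$, so $N=2^{k^2}$. Its characters are $\chi_P(M)=(-1)^{\operatorname{tr}(P^TM)}$ for $P\in X$.

**Step 1. The subgroups.** For $i\le r$, choose independent uniformly random subspaces $W_i,W_i'\le\mathbb F_2^k$ of codimension $\ell$. Let $H_i$ consist of the matrices with column space in $W_i$ and row space in $W_i'$. Then $D=2^{(k-\ell)^2}$, so
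$$r(h+1)=o(pN). \tag{15}$$
Let $\omega(P)$ be the number of $i$ for which $\chi_P$ is trivial on $H_i$. We claim that the following hold with probability $1-o(1)$.

- **(a)** For any $s$ distinct indices, both $\bigcap W_i$ and $\bigcap W_i'$ have dimension less than $T$.
- **(b)** For any subspaces $Q,Q'$ with $\dim Q+\dim Q'\ge s$, fewer than $T$ indices satisfy both $Q\le W_i$ and $Q'\le W_i'$.
- **(c)** If $\operatorname{rank}P>2\ell$, then $\omega(P)=0$. If $1\le\operatorname{rank}P\le2\ell$, then $\omega(P)\le2k^2\,2^{2\ell-\operatorname{rank}P}$.

A fixed $j$-dimensional subspace lies in $W_i$ with probability at most $2^{-j\ell}$. So (a) fails with probability at most $2r^s2^{T(k-s\ell)}=o(1)$. For (b) it suffices to consider $\dim Q+\dim Q'=s$. The failure probability is then at most $(s+1)2^{sk}(r2^{-s\ell})^T=o(1)$.

For (c), observe that $\chi_P$ is trivial on $H_i$ exactly when $PW_i'\subseteq W_i^\perp$. This forces $\rho:=\operatorname{rank}P\le2\ell$. Extend a basis of $PW_i'$ to a basis $u_1,\dots,u_\rho$ of the column space of $P$, and write $P=\sum_ju_jv_j^T$. For each $j$, either $u_j\in W_i^\perp$ or $v_j\in(W_i')^\perp$. So for each $i$ there are at most $2^{\rho(k+\ell+1)}$ such matrices of rank $\rho$.

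The total number of matrices of rank $\rho$ is
$$\frac{\prod_{j=0}^{\rho-1}(2^k-2^j)^2}{|GL_\rho(\mathbb F_2)|}\ge2^{2\rho k-\rho^2-4}.$$
By symmetry, every $P$ of rank $\rho\in[1,2\ell]$ therefore satisfies
$$\mathbb E\,\omega(P)\le2^{k+4-\rho(k-\ell-\rho-1)}\le2^{2\ell-\rho}.$$
The last inequality says that $\rho(k-\ell-\rho-2)\ge k-2\ell+4$. For large $\ell$ this holds at $\rho=1$ and $\rho=2\ell$, and hence in between by concavity.

A binomial variable is at least $y$ with probability at most $2^{-y}$ whenever $y$ is at least six times its mean. So (c) fails with probability at most $N2^{-2k^2}=o(1)$. Fix subspaces satisfying (a)–(c).

**Step 2. Edges between matrices.** Join two matrices when their difference has rank one. Write $\Gamma$ for this graph and for its adjacency matrix. Its eigenvalue on $\chi_P$ is
$$\theta_P=\sum_{u,v\ne0}(-1)^{u^TPv}=2^{2k-\operatorname{rank}P}-2^{k+1}+1.$$
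Write $\Gamma=\Gamma_0+\Gamma_1$, where $\Gamma_0$ is the spectral part with $\operatorname{rank}P\le k/2$. In that range $\theta_P\ge2^{2k-\operatorname{rank}P-1}$, so $\Gamma_0$ is positive semidefinite. Since $2\ell\le k/2$, property (c) gives
$$\sum_i\|\Pi_ix^\circ\|^2\le4k^2\,4^{\ell-k}\,x^T\Gamma_0x\qquad\text{for all }x\in\mathbb R^X. \tag{16}$$

We have $\|\Gamma_1\|\le2^{3k/2}$. The columns of $\Gamma_1$ are orthogonal projections of those of $\Gamma$, so they have norm at most $2^k$.

Choosing $k/2$ spanning rows shows that at most $2^{k+3k^2/4}$ matrices have rank at most $k/2$. Thus the entries of $\Gamma_0$ have absolute value at most $4^k2^{k+3k^2/4}/N\le1$, and those of $\Gamma_1$ have absolute value at most $2$.

Let $Y_0$ contain each element of $X$ independently with probability $p$. Since $q\le2^k$, inequality (13) gives
$$\mathbb E\|\Gamma_1[Y_0]\|=O\big(q2^{-k/2}+k\sqrt q+k^2\big)=O(k\sqrt q). \tag{17}$$

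**Step 3. Deleting bad sets.** Let $\mathcal F$ consist of all nonempty sets of the following two kinds:

1. the common $\Gamma$-neighbourhood of two distinct matrices;
2. the intersection of the $\Gamma$-neighbourhood of a matrix with $s-1$ cosets of distinct types.

There are at most $N4^{2k}+N4^kr^{s-1}=N2^{O_s(\ell)}$ such sets. We check that each has size at most $2^{k+1}$.

For the first kind, let $M\neq0$ be the difference of the two matrices. We count rank-one matrices $uv^T$ for which $M-uv^T$ has rank one. If $M=u_0v_0^T$, then $u=u_0$ or $v=v_0$. If $M$ has rank two, then $u$ lies in its column space and $v$ in its row space. No other rank is possible.

For the second kind, let $W$ and $W'$ be the intersections of the $s-1$ relevant spaces $W_i$ and $W_i'$. By (a), both have dimension at most $\ell+T$. Suppose the rank-one step $u_0v_0^T$ leads from the given matrix into the set. Then every other such step $uv^T$ has $u\in W+\langle u_0\rangle$ and $v\in W'+\langle v_0\rangle$. There are at most $4^{\ell+T+1}\le2^{k+1}$ of these.

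Call a set of matrices *bad* in either of the following cases:

- it is a $T$-subset of a member of $\mathcal F$;
- it has size $s$, and the spaces $Q$ and $Q'$ spanned by the columns and by the rows of its pairwise differences satisfy $\dim Q+\dim Q'\le s-1$.

There are $O(N2^{(s-1)k})$ bad sets of the second sort, since after choosing one matrix and the two spaces only boundedly many choices remain. By (14) and the choice of $T$, the expected number of bad sets inside $Y_0$ is at most
$$N2^{O_s(\ell)}(p2^{k+1})^T+O\big(pN(p2^k)^{s-1}\big)=o(pN).$$
By Markov's and Chebyshev's inequalities, we can fix $Y_0$ of size $(1+o(1))pN$ that contains $o(pN)$ bad sets and satisfies $\|\Gamma_1[Y_0]\|=O(k\sqrt q)$.

Delete one matrix from each bad set. Then, as long as some hub has fewer than $r$ remaining neighbours, delete it together with those neighbours. This second stage removes at most $rh=o(pN)$ matrices.

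Let $Y$ be the remaining set of matrices, so $|Y|=(1+o(1))pN$. Let $G$ consist of $\Gamma[Y]$ together with the remaining hubs and their edges to $Y$. Every matrix in $Y$ keeps all its $r$ hubs, so $G$ has minimum degree at least $r$. Also $n=(1+o(1))pN$.

**Step 4. $G$ is $K_{s,t}$-free for $t=2^{T^2}+2T$.** Consider any $s$ vertices that have a common neighbour. The hubs among them have distinct types.

- If all $s$ vertices are hubs, their common neighbours lie in one coset of $\bigcap H_i$. By (a), there are at most $2^{T^2}$.
- If exactly one is a matrix, the common neighbours lie in a member of $\mathcal F$. So there are fewer than $T$.
- If at least two are matrices, fewer than $T$ common neighbours are matrices, for the same reason. A common hub can exist only if all $s$ vertices are matrices. They do not form a bad set, so by (b) they have fewer than $T$ common hubs.

**Step 5. All bisections are small.** Let $z=(x,y)$ be the sign vector of a bisection of $G$, extended by zero to all matrices and hubs. Then
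$$-z^TAz=-x^T\Gamma_0x-x^T\Gamma_1x-2x^TRy.$$
Put $\xi=(x^T\Gamma_0x)^{1/2}$. Since $x$ is supported on $Y_0$, we have $|x^T\Gamma_1x|=O(k\sqrt q\,n)$. By (12), (15) and (16),
$$-z^TAz\le-\xi^2+4k\xi\sqrt{rN4^{\ell-k}}+O(k\sqrt q\,n)\le4k^2rN4^{\ell-k}+O(k\sqrt q\,n).$$
Finally, $rN4^{\ell-k}=q^{3/2}N4^{-k}=\sqrt q\,pN$. By (14),
$$\operatorname{sb}(G)=O\big(n\,r^{(a+2)/(3a)}\log^2r\big)\le nr^\gamma$$
for large $\ell$. Taking $d=r$ proves Theorem 4. ∎
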